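\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{result}[theorem]{Result}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of the classification of circulant Butson matrices of order $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leung, Schmidt and Zhao recently classified the circulant Butson Hadamard matrices of order $p^2$,
where $p$ is a prime. We give a short proof of their theorem. To such a matrix we attach a
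$p\times p$ array, its Zak transform, and show that the array is a monomial matrix. The proof rests on
(i)~a $p$-adic bound for the entries of the array, obtained from Gauss's lemma,
(ii)~one rigidity statement, applied to both rows and columns, and
(iii)~a count of nonzero entries.
It needs neither field descent nor an uncertainty principle, and it treats all orders of roots of
unity at once.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} Butson Hadamard matrices, circulant matrices, perfect sequences,
Zak transform, Gauss's lemma

\noindent\textbf{MSC 2020:} 05B20, 11R18.

\section{Introduction}\label{sec:intro}

Let $\zeta_n=\exp(2\pi\sqrt{-1}/n)$ and let $\mu_n$ be the group generated by $\zeta_n$. A
\emph{Butson Hadamard matrix} is a square matrix of roots of unity with pairwise orthogonal rows.
Write $\Z_n=\langle g\rangle$. We record a circulant matrix $(a_{x-y})$ of order $n$, with subscripts
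taken modulo $n$, by the group ring element $D=\sum_{x=0}^{n-1}a_xg^x$, and we put
$D^{(-1)}=\sum_x\ov{a_x}g^{-x}$. If all $a_x$ lie in $\mu_h$, then orthogonality of the rows means
\[
DD^{(-1)}=n,
\]
or, equivalently, $|\chi(D)|^2=n$ for all characters $\chi$ of $\Z_n$. The set of these elements $D$
is denoted by $\BH(\Z_n,h)$.

The following earlier results give the context; our proof does not use them.

\begin{result}\label{res:known}
Let $p$ be a prime.
\begin{itemize}
\item[(a)] \cite{GS,LCZ} For odd $p$, every element of $\BH(\Z_p,h)$ has coefficients
$a_x=\omega\zeta_p^{f(x)}$, where $\omega\in\mu_h$ and $f$ is a quadratic polynomial over $\F_p$.
\item[(b)] \cite[Theorem~3.6]{DS} The set $\BH(\Z_{p^2},h)$ is empty unless $p\mid h$.
\end{itemize}
\end{result}

The standard examples of order $p^2$ are the generalized Frank sequences of Kumar, Scholtz and Welch
\cite{KSW}. Leung, Schmidt and Zhao \cite[Theorem~1.2]{LSZ} proved that there are no others.

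\begin{theorem}\label{thm:main}
Let $p$ be a prime and $h\ge1$. If $p\nmid h$, then $\BH(\Z_{p^2},h)$ is empty. If $p\mid h$, then
$\BH(\Z_{p^2},h)$ consists of the $p!\,h^p$ distinct elements
\begin{equation}\label{eq:family}
D=\sum_{t=0}^{p-1}\omega_t\,g^t\sum_{y=0}^{p-1}\zeta_p^{\pi(t)y}g^{py},
\end{equation}
where $\omega_0,\dots,\omega_{p-1}$ range over $\mu_h$ and $\pi$ ranges over the permutations of $\Z_p$.
\end{theorem}

The proof in \cite{LSZ} combines a computation in characteristic $p$ with field descent, Tao's
uncertainty principle and a three-case analysis of weighted points in an affine plane. A further
reduction handles the case $p^3\mid h$. We replace all of this by a single argument for odd $p$, in
which the power of $p$ dividing $h$ plays no role.

From now on, $p$ is a prime, $h$ is a positive integer, $g$ generates $\Z_{p^2}$, and
$\zeta=\zeta_{p^2}$.

\paragraph{Outline of the proof.} We study the $p\times p$ matrix $Z$ with entries
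$Z(t,i)=\sum_ya_{t+py}\zeta_p^{-iy}$.

\emph{(1) The valuation bound} (Section~\ref{sec:bound}). Gauss's lemma, applied to $DD^{(-1)}=p^2$,
bounds the $p$-adic valuation of $Z(t,i)\ov{Z(t',i')}$ from below, for any two entries of $Z$.

\emph{(2) Rigidity} (Section~\ref{subsec:rigid}). Each row of $Z$ is the Fourier transform of a
function of absolute value $1$. So is each column, after multiplying its entries by powers of
$\zeta$. For odd $p$, the bound forces each of these $2p$ functions to be a constant times a
$\mu_p$-valued function.

\emph{(3) The support of $Z$} (Section~\ref{subsec:support}). As $\zeta\notin\Q(\zeta_p)$, it follows
that no four nonzero entries of $Z$ form a rectangle. A short count then shows that $Z$ is monomial,
which gives \eqref{eq:family}.

\emph{(4) The prime $2$} (Section~\ref{sec:p2}) is a direct calculation.

Apart from Fourier inversion and Parseval's identity, we use only the textbook facts collected in
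Result~\ref{res:facts}.

Several ingredients have earlier sources. The matrix $Z$ is the finite Zak transform, which Brodzik and
Tolimieri \cite{BT} used to construct perfect sequences; up to roots of unity, its entries also occur in
\cite[Section~4.6]{LSZ}. Theorem~\ref{thm:bound} is a characteristic zero refinement of the order
computation in \cite[Theorem~3.1]{LSZ}, and the degree argument in Step~1 of
Proposition~\ref{prop:rigid} is adapted from the same proof. Showing by Kronecker's theorem that a
quotient of character values is a root of unity goes back at least to Turyn \cite{Tur}; it is combined
with congruences at the primes above $p$, as it is here, in \cite{OAI}. Lemma~\ref{lem:directions} and
the final count are relatives of \cite[Lemma~4.10 and Proposition~4.11]{LSZ}. The new points are the
valuation bound itself and its symmetric use on rows and columns, which leads to the rectangle
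obstruction.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Fourier transform on \texorpdfstring{$\Z_p$}{Z\_p}}

We identify $\Z_p$ with $\F_p$. For $u\colon\Z_p\to\C$ put $\wh u(i)=\sum_yu(y)\zeta_p^{-iy}$. Then
\[
u(y)=\frac1p\sum_i\wh u(i)\zeta_p^{iy}\qquad\text{and}\qquad\sum_i|\wh u(i)|^2=p\sum_y|u(y)|^2 .
\]
The next lemma is a weak form of the R\'edei--Megyesi bound on directions \cite{Red}, with an
elementary proof.

\begin{lemma}\label{lem:directions}
Let $u(y)=\omega\zeta_p^{f(y)}$ with $\omega\in\C^*$ and $f\colon\Z_p\to\Z_p$, and let $d$ be the number
of $i$ with $\wh u(i)\ne0$. Then $d=1$ or $d\ge1+\sqrt p$.
\end{lemma}

\begin{proof}
A sum of $p$ elements of $\mu_p$ vanishes exactly when they are distinct. Hence $\wh u(i)\ne0$ if and
only if $y\mapsto f(y)-iy$ is not injective. Thus $d$ is the number of slopes of lines joining two
points of the graph $\Gamma\subseteq\F_p^2$ of $f$. If $\Gamma$ is a line, then $d=1$.

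Otherwise, let $L$ be a line joining two points of $\Gamma$. A point of $\Gamma\setminus L$ is joined to
the points of $\Gamma\cap L$ by lines whose slopes differ from each other and from that of $L$. So
$|\Gamma\cap L|\le d-1$. Now fix a point of $\Gamma$. The other $p-1$ points of $\Gamma$ lie on at most
$d$ lines through it, with at most $d-2$ on each. Therefore $p\le1+d(d-2)=(d-1)^2$.
\end{proof}

\subsection{Cyclotomic fields}

Let $K=\Q(\zeta_{p^2h})$, with ring of integers $O$. By a \emph{valuation above $p$} we mean the additive
valuation $v$ of $K$ at a prime ideal of $O$ containing $p$, scaled so that
\[
v(1-\zeta_p)=1,\qquad\text{and hence}\qquad v(p)=p-1 .
\]
We put $v(0)=\infty$. In general $v(\alpha)$ and $v(\ov\alpha)$ differ. For (a)--(c) below see
\cite[Chapters~1 and~2]{Was}, and for (d) see \cite[Chapter~IV, \S2]{Lan}.

\begin{result}\label{res:facts}
Let $v$ be a valuation above $p$.
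\begin{itemize}
\item[(a)] If $\xi\in K$ is a root of unity of order $p^c>1$, then $v(1-\xi)=p^{1-c}$, and $1-\xi$
generates the only prime ideal of $\Z[\xi]$ containing $p$. In particular, $v(S)=v(\ov S)$ for
$S\in\Z[\xi]$.
\item[(b)] If $\xi\in K$ is a root of unity with $v(1-\xi)>0$, then its order is a power of $p$.
\item[(c)] (Kronecker) Every $\alpha\in O$ with $\alpha\ov\alpha=1$ is a root of unity.
\item[(d)] (Gauss's lemma) The least valuation of a coefficient of a polynomial over $K$ is additive
under multiplication of polynomials.
\end{itemize}
\end{result}

\begin{lemma}\label{lem:sum}
Let $\xi_0=1,\xi_1,\dots,\xi_{p-1}\in K$ be roots of unity of $p$-power order, not all in $\mu_p$, and let
$S$ be their sum. Then $v(S\ov S)\le2-2/p$ for every valuation $v$ above $p$.
\end{lemma}

\begin{proof}
The $\xi_y$ generate a cyclic group $\langle\xi\rangle$ of order $p^c$ with $c\ge2$. Write
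$\xi_y=\xi^{n_y}$, where $n_0=0$ and not all $n_y$ are divisible by $p$. The minimal polynomial
$\sum_{k=0}^{p-1}X^{kp^{c-1}}$ of $\xi$ is zero in $\F_p[X]/(X^p-1)$, so $\xi\mapsto X$ defines a ring
homomorphism $\Z[\xi]\to\F_p[X]/(X^p-1)$. It sends $(1-\xi)^p$ to $0$. The image of $S$ is nonzero, since
its constant coefficient is the number of $y$ with $p\mid n_y$, which lies between $1$ and $p-1$. Thus
$(1-\xi)^p$ does not divide $S$ in $\Z[\xi]$, and Result~\ref{res:facts}(a) gives
$v(S)=v(\ov S)\le(p-1)p^{1-c}\le1-1/p$.
\end{proof}

\section{The valuation bound}\label{sec:bound}

For $D=\sum_xa_xg^x\in\C[\Z_{p^2}]$ and integers $0\le t,i\le p-1$ define
\[
Z(t,i)=\sum_{y=0}^{p-1}a_{t+py}\zeta_p^{-iy}.
\]
We view $Z$ as a matrix with row index $t$ and column index $i$. The character values of $D$ are the
numbers $\sum_xa_x\zeta^{-kx}$ with $k$ taken modulo $p^2$, and we denote them by $pb_k$. Writing
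$x=t+py$ gives
\begin{equation}\label{eq:char}
p\,b_{i+pj}=\sum_{t=0}^{p-1}\zeta^{-it}Z(t,i)\,\zeta_p^{-jt}.
\end{equation}
Define functions on $\Z_p$ by $u_t(y)=a_{t+py}$ and $w_i(j)=b_{i+pj}$. By Fourier inversion in
\eqref{eq:char},
\begin{equation}\label{eq:two}
Z(t,i)=\wh{u_t}(i)=\zeta^{it}\,\wh{w_i}(-t).
\end{equation}
If $D\in\BH(\Z_{p^2},h)$, then $|a_x|=|b_k|=1$ for all $x,k$, and Parseval's identity yields
\begin{equation}\label{eq:parseval}
\sum_i|Z(t,i)|^2=p^2\quad\text{for each }t,\qquad\sum_t|Z(t,i)|^2=p^2\quad\text{for each }i.
\end{equation}

\begin{theorem}\label{thm:bound}
Let $D\in\BH(\Z_{p^2},h)$ and let $v$ be a valuation above $p$. Then, for all $t,i,t',i'$,
\[
v\bigl(Z(t,i)\bigr)+v\bigl(\ov{Z(t',i')}\bigr)\ \ge\ p-2+\frac2p .
\]
\end{theorem}

\begin{proof}
For $F=\sum_kc_k(X-1)^k\in K[X]$ put
\[
V(F)=\min_k\bigl(v(c_k)+k/p\bigr).
\]
As $v(\zeta-1)=1/p$, this is the least valuation of a coefficient of $F(1+(\zeta-1)T)\in K[T]$. Hence
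$V(F_1F_2)=V(F_1)+V(F_2)$ by Gauss's lemma. Moreover, $V(F_1+F_2)\ge\min\{V(F_1),V(F_2)\}$, and $V\ge0$
on $O[X]$.

\emph{Step 1.} Let $A=\sum_{x=0}^{p^2-1}a_xX^x$ and $B=\sum_{x=0}^{p^2-1}\ov{a_x}X^{p^2-1-x}$. The
equation $DD^{(-1)}=p^2$ says that
\[
AB=p^2X^{p^2-1}+(X^{p^2}-1)Q\qquad\text{for some }Q\in O[X].
\]
Each of the $p^2$ factors $X-\zeta^k$ of $X^{p^2}-1$ has $V(X-\zeta^k)=1/p$, so $V(X^{p^2}-1)=p$. Since
also $v(p^2)=2p-2\ge p$, we obtain
\begin{equation}\label{eq:AB}
V(A)+V(B)\ge p .
\end{equation}

\emph{Step 2.} Let $\theta\in\mu_p$. We have $(X-1)^p\equiv X^p-1\pmod p$, and $1-\zeta_p$ divides both
$p$ and $\theta-1$. Hence $(X-1)^p$ is divisible by $1-\zeta_p$ in the ring $O[X]/(X^p-\theta)$. So the
coefficients of the remainder of $(X-1)^k$ modulo $X^p-\theta$ have valuation at least
$\lfloor k/p\rfloor\ge k/p-(p-1)/p$. By linearity, for every $F\in K[X]$ the coefficients of the
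remainder of $F$ have valuation at least $V(F)-(p-1)/p$.

\emph{Step 3.} For $\theta=\zeta_p^{-i}$, the remainders of $A$ and $B$ are
\[
\sum_{t=0}^{p-1}Z(t,i)X^t\qquad\text{and}\qquad\zeta_p^{i}\sum_{t=0}^{p-1}\ov{Z(t,i)}X^{p-1-t}.
\]
Thus Step~2 gives $v(Z(t,i))\ge V(A)-(p-1)/p$ and $v(\ov{Z(t',i')})\ge V(B)-(p-1)/p$. Add these
inequalities and use \eqref{eq:AB}.
\end{proof}

\section{The case of odd \texorpdfstring{$p$}{p}}\label{sec:odd}

\subsection{Rigidity}\label{subsec:rigid}

We do not know beforehand that the $b_k$ are algebraic integers. The following proposition therefore
allows a denominator $p$, so that it applies to the $w_i$ as well as to the $u_t$.

\begin{proposition}\label{prop:rigid}
Let $p$ be odd, and let $u\colon\Z_p\to K$ satisfy $|u(y)|=1$ and $pu(y)\in O$ for all $y$. Suppose that
\begin{equation}\label{eq:hyp}
v\bigl(\wh u(i)\bigr)+v\bigl(\ov{\wh u(j)}\bigr)\ \ge\ p-2+\frac2p
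\end{equation}
for all $i,j\in\Z_p$ and all valuations $v$ above $p$. Then $u(y)/u(0)\in\mu_p$ for all $y$.
\end{proposition}

\begin{proof}
Put $\xi_y=u(y)/u(0)=u(y)\ov{u(0)}$.

\emph{Step 1.} We show that $v(\xi_y-1)>0$ for every valuation $v$ above $p$. Let $\F$ be the residue
field of $v$, and let $m,m',M,M'$ be the least values of $v$ on the images of $u$, $\ov u$, $\wh u$,
$\ov{\wh u}$, respectively. Then $m+m'\le v(u(0)\ov{u(0)})=0$, while $M+M'>p-2$ by \eqref{eq:hyp}.

Choose $y_0,y_1$ with $v(u(y_0))=m$ and $v(\ov{u(y_1)})=m'$. The functions $u/u(y_0)$ and
$\ov u/\ov{u(y_1)}$ are integral at $v$ and reduce to nonzero functions $\Z_p\to\F$. By interpolation,
these are given by nonzero polynomials $P,P'\in\F[Y]$ of degrees $d,d'\le p-1$.

Let $\Delta$ be the difference operator, $(\Delta u)(y)=u(y+1)-u(y)$. Then $\Delta^dP$ is $d!$ times the
leading coefficient of $P$, which is a nonzero constant. Hence $(\Delta^du)(0)$ has valuation exactly $m$.
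On the other hand, Fourier inversion gives
\[
(\Delta^du)(0)=\frac1p\sum_i\wh u(i)\,(\zeta_p^i-1)^d
\]
(with $0^0=1$), and this has valuation at least $M+d-(p-1)$. So $d\le p-1+m-M$. The complex conjugate of
the inversion formula gives $d'\le p-1+m'-M'$ in the same way. Consequently
\[
\deg(PP')=d+d'\le2p-2-(M+M')<p .
\]
As $u\ov u=1$, the nonzero polynomial $PP'$ takes the same value at all $p$ points of $\Z_p$. It is
therefore constant, so $d=0$ and $P=P(y_0)=1$. Thus every $u(y)/u(y_0)$ has residue $1$, and so does
every $\xi_y$.

\emph{Step 2.} We have $p^2\xi_y\in O$, and by Step~1, $\xi_y$ is integral at all primes above $p$. Hence
$\xi_y\in O$. By Result~\ref{res:facts}(c), $\xi_y$ is a root of unity, and by Step~1 and
Result~\ref{res:facts}(b), its order is a power of $p$.

\emph{Step 3.} The sum $S=\sum_y\xi_y$ equals $\wh u(0)/u(0)$. So \eqref{eq:hyp} with $i=j=0$ gives
\[
v(S\ov S)\ \ge\ p-2+\frac2p\ =\ 2-\frac2p+\frac{(p-2)^2}{p}\ >\ 2-\frac2p .
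\]
By Lemma~\ref{lem:sum}, all $\xi_y$ lie in $\mu_p$.
\end{proof}

\subsection{The support of the Zak transform}\label{subsec:support}

\begin{theorem}\label{thm:odd}
Let $p$ be odd and $D\in\BH(\Z_{p^2},h)$. Then there is a permutation $\pi$ of $\Z_p$ such that
$a_{t+py}=a_t\zeta_p^{\pi(t)y}$ for $0\le t,y\le p-1$.
\end{theorem}

\begin{proof}
By \eqref{eq:two} and Theorem~\ref{thm:bound}, every $u_t$ and every $w_i$ satisfies the hypotheses of
Proposition~\ref{prop:rigid}. Hence
\begin{equation}\label{eq:values}
u_t\text{ takes values in }a_t\mu_p,\qquad w_i\text{ takes values in }b_i\mu_p .
\end{equation}

\emph{Step 1.} We show that $Z$ has no $2\times2$ submatrix with four nonzero entries. By \eqref{eq:two}
and \eqref{eq:values}, $Z(t,i)$ lies in both $a_t\Q(\zeta_p)$ and $\zeta^{it}b_i\Q(\zeta_p)$. So if
$Z(t,i)\ne0$, then
\[
q(t,i):=\zeta^{it}b_i/a_t\in\Q(\zeta_p).
\]
Four nonzero entries in rows $t\ne t'$ and columns $i\ne i'$ would give
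\[
\zeta^{(i-i')(t-t')}=\frac{q(t,i)\,q(t',i')}{q(t,i')\,q(t',i)}\in\Q(\zeta_p).
\]
This is impossible, because the left side is a primitive $p^2$-th root of unity.

\emph{Step 2.} By \eqref{eq:two}, \eqref{eq:values} and Lemma~\ref{lem:directions}, each row and each
column of $Z$ has either exactly one or at least $1+\sqrt p$ nonzero entries. Suppose that row $t$ has at
least $1+\sqrt p$. By \eqref{eq:parseval}, each of them has absolute value less than $p$, and so it is not
the only nonzero entry in its column. Each of these columns thus has at least $\sqrt p$ nonzero entries
outside row $t$. By Step~1, no two of the entries so obtained lie in the same row. Hence
$(1+\sqrt p)\sqrt p\le p-1$, which is false.

\emph{Step 3.} Each row $t$ therefore has a single nonzero entry, say in column $\pi(t)$. No column is
zero, so $\pi$ is a permutation. Fourier inversion gives
$a_{t+py}=p^{-1}Z(t,\pi(t))\zeta_p^{\pi(t)y}=a_t\zeta_p^{\pi(t)y}$.
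\end{proof}

\section{The prime 2}\label{sec:p2}

This case is the well-known computation of the cyclic $4$-roots; see \cite{Bjo} for this notion.

\begin{proposition}\label{prop:p2}
The conclusion of Theorem~\ref{thm:odd} also holds for $p=2$.
\end{proposition}

\begin{proof}
Let $D\in\BH(\Z_4,h)$ and put $z_x=a_{x+1}/a_x$. The coefficients of $g$ and $g^2$ in $DD^{(-1)}$ are the
sum and the product of $z_0+z_2$ and $z_1+z_3$. Both coefficients vanish, so $z_2=-z_0$ and $z_3=-z_1$.
Then $(z_0z_1)^2=z_0z_1z_2z_3=1$. Hence $a_2/a_0=z_0z_1$ and $a_3/a_1=-z_0z_1$ are $1$ and $-1$ in some
order.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D\in\BH(\Z_{p^2},h)$. By Theorem~\ref{thm:odd} and Proposition~\ref{prop:p2}, $D$ has the form
\eqref{eq:family} with $\omega_t=a_t\in\mu_h$. For $t=\pi^{-1}(1)$ we get $\zeta_p=a_{t+p}/a_t\in\mu_h$,
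so $p\mid h$.

Conversely, let $p\mid h$ and let $D$ be given by \eqref{eq:family}. Its coefficients lie in $\mu_h$. We
have $Z(t,i)=p\omega_t$ if $i=\pi(t)$, and $Z(t,i)=0$ otherwise. So the sum in \eqref{eq:char} has exactly
one nonzero term, and every character value of $D$ has absolute value $p$. Thus $D\in\BH(\Z_{p^2},h)$.

Finally, the parameters can be read off from $\omega_t=a_t$ and $\zeta_p^{\pi(t)}=a_{t+p}/a_t$. The
$p!\,h^p$ choices therefore give distinct elements.
\end{proof}

\section*{AI Statement}
The proof and the text of this paper were produced by an AI model. No step relies on a computer
calculation.

\end{document}
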